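\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Fi}{\operatorname{Fi}}
\newcommand{\Pom}{\operatorname{P\Omega}}
\newcommand{\Om}[2]{{}^+\Omega_{#1}^{#2}(3)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Matsuo algebras that satisfy the Norton inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

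\begin{abstract}
We prove that the Norton inequality does not follow from the other axioms of Majorana algebras. More precisely, for $\eta=\frac14$ and $\eta=\frac1{32}$ we find all finite connected 3-transposition groups whose Matsuo algebras have a positive semidefinite Frobenius form and violate the inequality. As a corollary, we classify the finitely generated Majorana algebras of Jordan type. An explicit counterexample of dimension 243 is given at the end.
\end{abstract}

\section{Introduction}

Majorana algebras go back to Ivanov~\cite{Iv}, who turned the properties of the $2A$-axes of the Griess algebra into a system of axioms. They later became the model for axial algebras. An account of the area is given in~\cite{survey}.

Let $V$ be a commutative real algebra. A symmetric bilinear form on $V$ is a {\it Frobenius form} if $(u\cdot v,w)=(u,v\cdot w)$ for all $u,v,w\in V$. For $a\in V$, write $V_\lambda(a)$ for the $\lambda$-eigenspace of multiplication by $a$. An idempotent $a$ with $(a,a)=1$ is a {\it Majorana axis} if
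$$V=V_1(a)\oplus V_0(a)\oplus V_{1/4}(a)\oplus V_{1/32}(a),\qquad V_1(a)=\R a,$$
the map negating the last summand and fixing the others is an automorphism of $V$, and the map negating the third summand and fixing the first two is an automorphism of the sum of these three. These are the axioms M3--M7 of~\cite{Iv}. A {\it Majorana algebra} is an algebra that is generated by Majorana axes, has a positive definite Frobenius form (axiom M1), and satisfies the {\it Norton inequality} (axiom M2):
$$(u\cdot u,v\cdot v)\geq(u\cdot v,u\cdot v)\quad\text{for all }u,v\in V.$$

The inequality holds in the Griess algebra and, by a theorem of Miyamoto~\cite{Mi}, in the weight two part of every positive definite vertex operator algebra of OZ-type. Its place among the axioms has been unclear. Whybrow~\cite[Section~6]{Wh} points out that it is not used in constructing the known Majorana algebras, and records the following open problem: must an axial algebra of Monster type with a positive definite Frobenius form obey the Norton inequality? The answer is positive within the one-parameter family that she constructs. Recently Castillo-Ramirez~\cite{CR} showed that M2 forces the $0$- and $1$-eigenspaces of every idempotent to be subalgebras. We show that the answer is negative in general, and we determine exactly when it is positive for algebras of Jordan type.

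A {\it $3$-transposition group} $(G,D)$ is a group $G$ generated by a normal set $D$ of involutions whose pairwise products have order at most 3. Its {\it diagram} is the graph on $D$ in which $a$ and $b$ are adjacent when $|ab|=3$, and the group is {\it connected} if this graph is. For $\eta\in\R\setminus\{0,1\}$, the {\it Matsuo algebra} $M=M_\eta(G,D)$ has a basis $D$ of idempotents with $(a,a)=1$. Distinct $a,b\in D$ satisfy
$$a\cdot b=0,\ \ (a,b)=0\ \text{ if }|ab|=2,\qquad a\cdot b=\tfrac\eta2(a+b-a^b),\ \ (a,b)=\tfrac\eta2\ \text{ if }|ab|=3.$$
The form is Frobenius, and the elements of $D$ are primitive axes of Jordan type $\eta$~\cite{hrs}. For $\eta\in\{\frac14,\frac1{32}\}$ they are therefore Majorana axes.

Gorshkov, Mamontov, and Staroletov~\cite{GMS} found the Matsuo algebras with Jordan factors by a spectral method. The Gram matrix of $M$ is an affine function of the adjacency matrix of the diagram. Hence the spectra computed by Hall and Shpectorov~\cite{HS} reduce the classification of Cuypers and Hall~\cite{CH} to a short list, on which the Jordan identity can be tested. The least eigenvalue had been used in a similar way by Matsuo~\cite{Ma}. We apply this method to the Norton inequality. The new ingredient is an operator that controls the inequality and whose sign is governed by the same spectrum.

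Denote by $-s$ the least eigenvalue of the diagram. For $\eta>0$, the form on $M$ is positive semidefinite if and only if $\eta\leq 2/s$. The values of $s$ and the notation for the groups are given in Section~\ref{sec:groups}.

\begin{theorem}\label{t:main}
Let $(G,D)$ be a finite connected $3$-transposition group and $\eta\in\{\frac14,\frac1{32}\}$. Suppose that the form on $M=M_\eta(G,D)$ is positive semidefinite. Then the Norton inequality fails in $M$ if and only if one of the following holds.
\begin{enumerate}
\item[$(i)$] $\eta=\frac14$ and $G$ has central type $3^{\bullet h}:\Sym(2)$ $(h\geq3)$, $3^{\bullet1}:\Sym(m)$ $(m\geq4)$, $\SU_4(2)$, $\Om6-$, $\SU_5(2)$, or $4^{\bullet1}\SU_3(2)'$.
\item[$(ii)$] $\eta=\frac1{32}$ and $G$ has central type $3^{\bullet h}:\Sym(2)$ $(h\geq5)$, $3^{\bullet3}:\Sym(m)$ $(m\geq4)$, $3^{\bullet2}:(2\times\SU_5(2))$, $3^{\bullet2}:4^{\bullet1}:\SU_3(2)'$, or $3^{\bullet h}\,\Om m-$, where $(m,h)$ is one of $(5,2)$, $(6,2)$, $(7,1)$, $(8,1)$, $(9,0)$, $(10,0)$.
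\end{enumerate}
In all these cases the form on $M$ is positive definite.
\end{theorem}

\begin{cor}\label{c:indep}
The axiom {\rm M2} is not a consequence of the axioms {\rm M1} and {\rm M3--M7}. There are simple axial algebras of Monster type $(\frac14,\frac1{32})$ whose Frobenius form is positive definite and violates the Norton inequality.
\end{cor}

The smallest algebra in item $(i)$ has dimension 18, and the smallest in item $(ii)$ has dimension 162. Below, $M^\perp$ is the radical of the form.

\begin{cor}\label{c:class}
Let $\{\eta,\eta'\}=\{\frac14,\frac1{32}\}$. The Majorana algebras generated by finitely many axes without the eigenvalue $\eta'$ are exactly the finite orthogonal direct sums of copies of $\R$ and of algebras $M/M^\perp$, where $M=M_\eta(G,D)$ and $(G,D)$ is a group from Table~{\rm\ref{tab}} that has $s\leq2/\eta$ and is not listed for this $\eta$ in Theorem~{\rm\ref{t:main}}.
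\end{cor}

For two classes of groups we settle all positive values of $\eta$.

\begin{theorem}\label{t:all}
Let $(G,D)$ be a finite connected $3$-transposition group with $|D|>1$, and let $0<\eta\leq2/s$, $\eta\neq1$.
\begin{enumerate}
\item[$(i)$] If $G$ is of symplectic type and $|D|>3$, then $M_\eta(G,D)$ satisfies the Norton inequality if and only if $\eta=2/s$ or $\eta\leq1/s$.
\item[$(ii)$] If $G$ is of Moufang type, then $M_\eta(G,D)$ satisfies the Norton inequality if and only if $\eta=2$ or $\eta\leq6/(|D|+3)$.
\end{enumerate}
\end{theorem}

For $\eta=\frac14$, the inequality in item $(i)$ also follows from Miyamoto's theorem and the vertex operator algebras of~\cite{Ma}. Our proofs use neither vertex operator algebras nor computer calculations.

Section~\ref{sec:groups} collects the facts on 3-transposition groups that we need. In Section~\ref{sec:matsuo}, we obtain a necessary condition and a sufficient condition for the Norton inequality. The latter involves an operator $\Pi$ defined by parallel lines, which we estimate in Section~\ref{sec:parallel}. The two theorems are proved in Section~\ref{sec:proof}. In Section~\ref{sec:example}, we write out a counterexample and deduce the corollaries.

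\section{Preliminaries: 3-transposition groups}\label{sec:groups}

From now on $(G,D)$ is finite and connected, and $|D|>1$. We regard $D$ as a {\it Fischer space}: $a,b\in D$ are collinear if $|ab|=3$, and the line through them is $\{a,b,a^b\}$. The space determines $G/Z(G)$, that is, the {\it central type} of $G$, and we use the same name for both. We write $\tau_a$ for the permutation of $D$ induced by $a$, and also for its matrix. The adjacency matrix of the diagram is $A$, and its least eigenvalue is $-s=-s(D)$.

Two intersecting lines generate either a {\it dual affine plane}, which is the space of $\Sym(4)$, or an {\it affine plane} of order 3. The points of an affine plane generate a quotient of $\SU_3(2)'=3^{1+2}:2$. The space is of {\it symplectic type} if it has no affine planes. It is of {\it Moufang type} if any two points are collinear. In the latter case $G/Z(G)$ has a normal 3-subgroup of index 2, and if $|D|\leq27$, then $D$ is an affine space over $\F_3$; see~\cite{CH,Ha}.

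A {\it cover of degree $p$} is a map $D\to\bar D$, induced by a homomorphism of 3-transposition groups, whose fibres have size $p>1$ and such that points of different fibres are collinear exactly when their images are. It has {\it type $0$} if the fibres are cocliques and {\it type $1$} if they are cliques. A line is {\it vertical} if it lies in a fibre and {\it horizontal} otherwise. For a cover of type 0, the products $\tau_a\tau_{a'}$ with $a,a'$ in a common fibre generate a 2-group~\cite{CH}. In the name of a group, a prefix $2^{\bullet h}$ or $4^{\bullet h}$ indicates a cover of type 0 and degree $2^h$ or $4^h$. A prefix $3^{\bullet h}$ indicates a cover of type 1 and degree $3^h$.

\begin{theorem}[\cite{CH,HS}; see also {\cite[Section~2]{GMS}}]\label{t:CH}
The central type of $G$ and the number $s$ are as in Table~{\rm\ref{tab}}. The groups of symplectic type are $\Sym(3)$ and those in {\bf PR2(a)}, {\bf PR3}, {\bf PR4}. The eigenvalues of $A$ other than $-s$ are
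\begin{itemize}
\item nonnegative for groups of symplectic or Moufang type;
\item positive for $\Om m\epsilon$ and $\Fi_{22}$, and at least $s/2$ for $\SU_m(2)$;
\item nonzero and at least $-1$ for $3^{\bullet1}:\Sym(m)$.
\end{itemize}
\end{theorem}

\begin{table}[ht]\centering\caption{Least eigenvalues $-s$ of the diagrams}\label{tab}
\medskip
\begin{tabular}{|l|l|l|}\hline
Label & Central type & $s$\\ \hline
{\bf PR1} & $3^{\bullet h}:\Sym(2)$, $h\geq1$ (Moufang type) & $1$\\
{\bf PR2(a)} & $2^{\bullet h}:\Sym(m)$, $h\geq0$, $m\geq4$ & $2^{h+1}$\\
{\bf PR2(b)} & $3^{\bullet h}:\Sym(m)$, $h\geq1$, $m\geq4$ & $3^h+1$\\
{\bf PR2(c)} & $3^{\bullet h}:2^{\bullet1}:\Sym(m)$, $h\geq1$, $m\geq4$ & $3^{h+1}+1$\\
{\bf PR2(d)} & $4^{\bullet h}:3^{\bullet1}:\Sym(m)$, $h\geq1$, $m\geq4$ & $4^{h+1}$\\
{\bf PR3} & $2^{\bullet h}:\Ort^+_{2m}(2)$, $h\geq0$, $m\geq4$ & $2^{h+m-2}$\\
 & $2^{\bullet h}:\Ort^-_{2m}(2)$, $h\geq0$, $m\geq3$ & $2^{h+m-1}$\\
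{\bf PR4} & $2^{\bullet h}:\Sp_{2m}(2)$, $h\geq0$, $m\geq3$ & $2^{h+m-1}$\\
{\bf PR5} & $3^{\bullet h}\,\Om m+$, $h\geq0$, $m\geq5$ & $3^{h+\lfloor(m-2)/2\rfloor}+1$\\
 & $3^{\bullet h}\,\Om m-$, $h\geq0$, $m\geq5$ & $3^{h+\lfloor(m-3)/2\rfloor}+1$\\
{\bf PR6} & $4^{\bullet h}\SU_m(2)'$, $h\geq0$, $m\geq3$ & $4^{h+\lfloor m/2\rfloor-1}$\\
{\bf PR7} & $\Fi_{22}$, $\Pom_8^+(2):\Sym(3)$ & $64$\\
 & $\Fi_{23}$, $\Fi_{24}$, $\Pom_8^+(3):\Sym(3)$ & $352$\\
{\bf PR8} & $4^{\bullet h}:(3\cdot\Om6-)$, $h\geq1$ & $4^{h+1}$\\
{\bf PR9, PR10} & $3^{\bullet h}:(2\times\Sp_6(2))$, $3^{\bullet h}:(2\cdot\Ort_8^+(2))$, $h\geq1$ & $3^{h+1}+1$\\
{\bf PR11, PR12} & $3^{\bullet2h}:(2\times\SU_5(2))$, $3^{\bullet2h}:4^{\bullet1}:\SU_3(2)'$, $h\geq1$ & $3^{2h+1}+1$\\ \hline
\end{tabular}
\end{table}

The signs are those of~\cite{HS}, so $\Om5+$ and $\Om5-$ have the central types of $\Ort_6^-(2)$ and $\SU_4(2)$, respectively. The groups in {\bf PR2(d)} come from wreath products $K\wr\Sym(m)$, where $K=F:3$ is a Frobenius group with elementary abelian kernel $F$ of order $4^h$ \cite[Example~PR2]{CH}. Their points are $t.(i,j)=t_it_j^{-1}(i,j)=t^{-1}.(j,i)$ with $t\in K$, and the cover of $3^{\bullet1}:\Sym(m)$ is induced by $K\to K/F$.

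An {\it oriented line} $\ell=(a,b,c)$ is a line with a cyclic order. Put $g_\ell=\tau_a\tau_b=\tau_b\tau_c=\tau_c\tau_a$. This permutation sends $a\mapsto b\mapsto c\mapsto a$, and it acts as a translation on each affine plane containing $\ell$. Oriented lines are {\it parallel}, written $\ell\parallel\ell'$, if they are equal, or if they lie in an affine plane on which $g_\ell$ and $g_{\ell'}$ agree. Thus the other lines parallel to $\ell$ are the $g_\ell$-orbits on the points collinear with all three points of $\ell$.

Suppose that $\ell$ lies in $\mu$ dual affine planes and $\nu$ affine planes. Then the diagram has valency $2+2\mu+6\nu$, and two points of $\ell$ have $1+\mu+6\nu$ common neighbours. There are $6\nu$ points collinear with all of $\ell$, and $1+2\nu$ lines parallel to $\ell$.

For a cover of degree $p$, the description by orbits gives the following. The parallels of a vertical line are vertical. A horizontal line above $\bar\ell$ has $p$ parallels above each $\bar\ell'\parallel\bar\ell$ with $\bar\ell'\ne\bar\ell$. Above $\bar\ell$ itself it has one parallel in type 0 and $p$ parallels in type 1.

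\section{The Norton inequality in Matsuo algebras}\label{sec:matsuo}

Let $M=M_\eta(G,D)$ with $\eta>0$, and put
$$q=2/\eta,\qquad B=qI+A.$$
The Gram matrix of $M$ is $q^{-1}B$. So the form is positive semidefinite when $q\geq s$ and positive definite when $q>s$. The Majorana values of $\eta$ correspond to $q=8$ and $q=64$.

A {\it triad of type $(n,k)$} consists of three disjoint subspaces $Y_0,Y_1,Y_2$ of $D$, each of size $n$ and with $k$-regular diagram, such that any two points from different $Y_i$ lie on a line meeting all three. A dual affine plane is a triad of type $(2,0)$, and an affine plane is a triad of type $(3,2)$. Under a cover of degree $p$ and type $\delta$, the preimage of a triad of type $(n,k)$ is a triad of type $(pn,\,pk+\delta(p-1))$.

\begin{lem}\label{l:triad}
If $D$ contains a triad of type $(n,k)$ with $n-k<q<2n-k$, then the Norton inequality fails in $M$.
\end{lem}
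\begin{proof}
Let $f_i$ be the sum of the points of $Y_i$. Counting the occurrences of each point, for $\{i,j,l\}=\{0,1,2\}$ we get
$$f_i\cdot f_i=\big(1+\tfrac kq\big)f_i,\quad f_i\cdot f_j=\tfrac nq(f_i+f_j-f_l),\quad(f_i,f_i)=n\big(1+\tfrac kq\big),\quad(f_i,f_j)=\tfrac{n^2}q.$$
Put $a_i=(1+k/q)^{-1}f_i$ and $\gamma=n/(q+k)$. The $a_i$ are idempotents with $(a_i,a_i)=q\gamma$ and $(a_i,a_j)=q\gamma^2$, and $a_0\cdot a_1=\gamma(a_0+a_1-a_2)$. Therefore
$$(a_0\cdot a_0,a_1\cdot a_1)-(a_0\cdot a_1,a_0\cdot a_1)=q\gamma^2(1-\gamma)(1-2\gamma).$$
The hypothesis says that $\frac12<\gamma<1$, so this number is negative.
\end{proof}

We turn to a sufficient condition. As in~\cite{Wh,Fox}, we view the difference of the two sides of the inequality as a quadratic form in $u\wedge v$. For Matsuo algebras this form descends to a space indexed by lines.

Let $\cL$ be the space of skew-symmetric $D\times D$ matrices $X$ that vanish at noncollinear pairs and satisfy $X(a,b)=X(b,c)=X(c,a)$ for every oriented line $\ell=(a,b,c)$. Denote this common value by $x_\ell$. Let $Z_\ell\in\cL$ be the matrix supported on $\ell$ with value 1 there. On matrices we use the inner product $\ip XY=\frac16\operatorname{tr}(X^tY)$. Then the $Z_\ell$, with one orientation chosen for each line, form an orthonormal basis of $\cL$. For $X\in\cL$, put
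$$T(X)=\sum_\ell x_\ell\,g_\ell,\qquad R(X)=B\big(XB+T(X)\big),$$
where the sum is over all oriented lines. The matrix $T(X)$ is skew-symmetric and commutes with $A$.

\begin{lem}\label{l:R}
The map $R$ is a symmetric operator on $\cL$. If $u,v\in M$, and $X\in\cL$ is given by $x_\ell=u^tZ_\ell v$, then
$$(u\cdot u,v\cdot v)-(u\cdot v,u\cdot v)=q^{-3}\ip{R(X)}X.$$
\end{lem}
\begin{proof}
Let $L_u$ be multiplication by $u$, and put
$$\kappa(u,v;w,z)=(u\cdot w,v\cdot z)-(u\cdot z,v\cdot w)=(w,[L_u,L_v]z).$$
This function is skew in each pair of arguments and is unchanged when the pairs are swapped. For $a\in D$, the multiplication rules give $L_a=q^{-1}(aa^tB+I-\tau_a)$. If $a$ and $b$ commute in $G$, then $[L_a,L_b]=0$. If $\ell=(a,b,c)$ is a line, then
$$[aa^tB,bb^tB]=(ab^t-ba^t)B,\quad[aa^tB,\tau_b]=(ac^t-ca^t)B,\quad[\tau_a,bb^tB]=(cb^t-bc^t)B,$$
and hence $[L_a,L_b]=q^{-2}(Z_\ell B+g_\ell-g_\ell^{-1})$. It follows that $\kappa(a,b;w,z)=q^{-3}w^tR(Z_\ell)z$.

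We have shown that $\kappa(a,b;\cdot,\cdot)$ vanishes for noncollinear $a,b$, and otherwise depends only on the oriented line. The same is then true for the second pair of arguments. So $R(Z_\ell)\in\cL$, and $R$ is symmetric. By bilinearity, $\kappa(u,v;u,v)=q^{-3}u^tR(X)v=q^{-3}\ip{R(X)}X$.
\end{proof}

Define a symmetric operator $\Pi$ on $\cL$ by $(\Pi X)_\ell=\sum_{\ell'\parallel\ell}x_{\ell'}$, and let $\pi(D)$ be its largest eigenvalue. Clearly, $\pi(D)$ is at most the largest number of lines parallel to a given line.

\begin{lem}\label{l:T}
If $X\in\cL$ commutes with $A$, then $\ip{T(X)}X=\ip{AX}X+\|X\|^2-\ip{\Pi X}X$.
\end{lem}
\begin{proof}
Fix $\ell=(a,b,c)$. We have $T(X)(a,b)=-\sum x_{\ell'}$, where the sum is over the oriented lines $\ell'$ with $g_{\ell'}a=b$. Such a line lies in a plane with $\ell$ or equals $\ell$. So it is either parallel to $\ell$ or lies in a dual affine plane with $\ell$. Each dual affine plane on $\ell$ contributes exactly one further line: if $a=(14)$, $b=(24)$, $c=(12)$, it is $\ell'=((12),(23),(13))$. Let $\sigma$ be the sum of $x_{\ell'}$ over these further lines. Then $T(X)(a,b)=-(\Pi X)_\ell-\sigma$.

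Now $(AX)(b,c)$ is the sum of $X(r,c)$ over the neighbours $r$ of $b$. Group the terms by lines through $c$. The line $\ell$ contributes $-x_\ell$. A line lying in an affine plane with $\ell$ contributes two opposite terms. The line $\ell'$ above contributes $X((23),(12))=-x_{\ell'}$. Hence $(AX)(b,c)=-x_\ell-\sigma$, and
$$T(X)(a,b)=(AX)(b,c)+x_\ell-(\Pi X)_\ell.$$
Both $T(X)$ and $AX$ are skew-symmetric. It remains to multiply by $x_\ell$, average over the three cyclic shifts of $(a,b,c)$, and sum over the lines.
\end{proof}

Let $E_\theta$ be the orthogonal projection onto the $\theta$-eigenspace of $A$; it is zero if $\theta$ is not an eigenvalue. We call $D$ {\it $q$-good} if $q\geq s$ and
\begin{equation}\label{e:good}
\ip{\Pi X}X\leq(q+1)\|X\|^2+2\ip{AX}X\quad\text{whenever }X\in\cL,\ AX=XA,\ E_{-q}X=0.
\end{equation}

\begin{prop}\label{p:good}
If $D$ is $q$-good, then $M$ satisfies the Norton inequality. Moreover, $D$ is $q$-good in each of the following cases:
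\begin{enumerate}
\item[$(i)$] $q\geq2s-1+\pi(D)$;
\item[$(ii)$] $q=s$ and $\pi(D)\leq s+1+2\theta$ for every eigenvalue $\theta\neq-s$ of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{l:R}, it suffices to show that $R$ has no negative eigenvalue. Suppose that $R(X)=\rho X$ with $\rho<0$ and $X\neq0$. Let $\theta\neq\varphi$ be eigenvalues of $A$. Since $T(X)$ commutes with $A$, we obtain
$$\rho\,E_\theta XE_\varphi=(q+\theta)(q+\varphi)E_\theta XE_\varphi.$$
The scalar on the right is nonnegative, so $E_\theta XE_\varphi=0$. Thus $X$ commutes with $A$. Also $E_{-q}X=0$, because $E_{-q}B=0$. Hence $X=BB^+X$, where $B^+=\sum_{\theta\neq-q}(q+\theta)^{-1}E_\theta$, and
$$\ip{XB+T(X)}X=\ip{R(X)}{B^+X}=\rho\ip X{B^+X}<0.$$
By Lemma~\ref{l:T}, this contradicts~\eqref{e:good}.

For the second assertion, note that $\pi(D)\geq1$, as $\Pi$ has ones on the diagonal. So $q\geq s$ in both cases. In~\eqref{e:good} we have $\ip{AX}X\geq\theta\|X\|^2$, where $\theta$ is the least eigenvalue of $A$ different from $-q$, and the result follows.
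\end{proof}

Given a cover $D\to\bar D$, we mark the objects attached to $\bar D$ with a bar. The {\it pullback} of $\bar X\in\bar\cL$ has value $\bar x_{\bar\ell}$ on each line above $\bar\ell$ and value 0 on vertical lines. Let $\cL_0$ be the orthogonal complement of the pullbacks in $\cL$. It consists of those $X$ whose values on the $p^2$ lines above any given oriented line have sum zero.

\begin{lem}\label{l:reduce}
Let $D\to\bar D$ be a cover of degree $p$ and type $\delta$, and suppose that $-\delta$ is not an eigenvalue of $\bar A$. Put $\bar q=(q-\delta)/p+\delta$. If $\bar D$ is $\bar q$-good and $\ip{\Pi X}X\leq(q+1-2\delta)\|X\|^2$ for all $X\in\cL_0$, then $D$ is $q$-good.
\end{lem}
\begin{proof}
Let $E$ be the orthogonal projection of $\R^D$ onto the vectors constant on fibres. The matrix $A+\delta I$ vanishes on $\ker E$ and acts as $p(\bar A+\delta I)$ on the image of $E$. Hence $q\geq s$ and $E=I-E_{-\delta}$.

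Take $X$ as in~\eqref{e:good}. It commutes with $E$, so $X=X'+X''$, where $X'=EXE$ and $X''=(I-E)X(I-E)$. Here $X'$ is the pullback of a matrix $\bar X$ with $\bar A\bar X=\bar X\bar A$ and $\bar E_{-\bar q}\bar X=0$, while $X''\in\cL_0$ and $AX''=-\delta X''$.

By the count of parallels in Section~\ref{sec:groups}, $\Pi$ preserves the pullbacks, and $\Pi-1+\delta$ acts on them as $p(\bar\Pi-1+\delta)$. So $q+1+2A-\Pi$ acts on pullbacks as $p(\bar q+1+2\bar A-\bar\Pi)$, and~\eqref{e:good} holds for $X'$. It holds for $X''$ by hypothesis, and there are no cross terms.
\end{proof}

\section{Parallel lines}\label{sec:parallel}

In this section, we estimate $\Pi$ for the groups that occur in the proof of Theorem~\ref{t:main}. We begin with covers of type 1, where $\Pi$ acts separately on vertical and horizontal lines.

\begin{lem}\label{l:type1}
Let $D\to\bar D$ be a cover of type $1$ and degree $p$, where each line of $\bar D$ lies in $\mu$ dual affine planes and $\nu$ affine planes. Suppose that $p=3$, or that $p=9$ and $\nu=0$. Let $t_0$ be the larger root of $t^2-(3+6\nu-\mu)t-3\mu$. Then the eigenvalues of $\Pi$ are at most $p(1+2\nu)$ on horizontal lines and at most $pt_0/3$ on vertical lines. In particular, $\pi(D)\leq p$ if $\bar D$ is of symplectic type.
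\end{lem}
\begin{proof}
A horizontal line has $p(1+2\nu)$ parallels, which gives the first bound.

The preimage of a point, a line, or an affine plane of $\bar D$ is of Moufang type and has at most 27 points, so it is an affine space. An oriented vertical line thus has a {\it direction} $(\bar a,w)$, where $w$ is a nonzero translation of the fibre above $\bar a$. Each direction belongs to $p/3$ lines. If $\bar b$ is collinear with $\bar a$, then $(\bar a,w)$ is parallel to exactly one direction $(\bar b,w')$.

Let $S$ be the adjacency operator of this relation, acting on the functions of directions that are odd in $w$. On vertical lines, $\Pi$ acts as $\frac p3(I+S)$ on functions of directions and vanishes on their orthogonal complement. We compute $S^2$ by considering walks $\bar a,\bar c,\bar b$ that start at $(\bar a,w)$.

The walks with $\bar b=\bar a$ contribute $(2+2\mu+6\nu)I$. Suppose that $\bar b\neq\bar a$ and these points are not collinear. For $a$ above $\bar a$, the automorphism $\tau_a$ negates $(\bar a,w)$ and fixes all directions above $\bar b$. So the contributions of these walks cancel.

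Finally, let $\bar a,\bar b,\bar e$ form a line. If $\bar c=\bar e$, or if $\bar c$ lies in an affine plane with this line, then the walk takes place in an affine space and ends at $(\bar b,w')$. There are $1+6\nu$ such points $\bar c$. The other $\mu$ common neighbours $\bar c$ commute with $\bar e$. For $e$ above $\bar e$, the automorphism $\tau_e$ fixes the directions above $\bar c$ and sends $(\bar a,w)$ to $(\bar b,-w')$. So these walks end at $(\bar b,-w')$. Therefore
$$S^2=(2+2\mu+6\nu)I+(1+6\nu-\mu)S.$$
This says that $I+S$ is annihilated by the stated polynomial. If $\nu=0$, the polynomial is $(t-3)(t+\mu)$.
\end{proof}

The points of $\Om m\epsilon$ are the subspaces $\langle a\rangle$ with $(a,a)=1$ in an orthogonal space over $\F_3$, and collinear means nonorthogonal. For a singular point $\langle v\rangle$, the points in $v^\perp$ form a subspace $D_v$. It is a cover of type 1 and degree 3 of the corresponding space $\bar D_v$ in $v^\perp/\langle v\rangle$. For $m\geq7$ we have $\bar D_v=\Om{m-2}\epsilon$. For $\Om5-$, $\Om6-$, and $\Om6+$, the space $\bar D_v$ is $\Sym(4)$, $\Sym(6)$, and $2^{\bullet1}:\Sym(4)$, respectively. The signs are checked by comparing $|D|=3^{m-2}+3|\bar D_v|$ with the sizes in~\cite{HS}.

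Every line has the form $\{\langle a\rangle,\langle a+v\rangle,\langle a-v\rangle\}$ for a unique singular $\langle v\rangle$, so it is vertical in exactly one $D_v$. A point collinear with all three of its points is orthogonal to $v$. Hence all parallels of the line are vertical in the same $D_v$.

\begin{lem}\label{l:orth}
\begin{enumerate}
\item[$(i)$] If $D$ is $\Om5-$, $\Om6\pm$, or $\Om7+$, then $\pi(D)\leq3$.
\item[$(ii)$] If $D$ is a cover of type $1$ and degree $3$ of one of these spaces, then $\pi(D)\leq63$, and the eigenvalues of $\Pi$ on vertical lines are at most $9$.
\item[$(iii)$] If $D$ is $\Om7-$, $\Om8\pm$, or $\Om9+$, then $\pi(D)\leq9$.
\end{enumerate}
\end{lem}
\begin{proof}
By the preceding remarks, $\Pi$ is the direct sum of its restrictions to the vertical lines of the spaces $D_v$. In $(i)$, the space $\bar D_v$ is of symplectic type, so Lemma~\ref{l:type1} applies.

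For the spaces in $(i)$, the number $2\nu$ is the valency of $\bar D_v$, which is $4$, $8$, and $20$ for $m=5,6,7$. Their own valencies are $32$, $80$, and $224$. So $(\mu,\nu)$ is $(9,2)$, $(27,4)$, or $(81,10)$, and in each case $t_0=9$. Now Lemma~\ref{l:type1} gives $(ii)$. Item $(iii)$ follows by applying $(ii)$ to $D_v$.
\end{proof}

The points of $\SU_m(2)$ are the isotropic points of a unitary space over $\F_4$, and again collinear means nonorthogonal. Lines and affine planes correspond to nondegenerate subspaces of dimension 2 and 3. A nondegenerate 2-space contains exactly two nonisotropic points, and they are orthogonal. We denote by $(v,w)$ the oriented line $\ell$ for which $g_\ell$ acts as $\omega$ on the nonisotropic point $v$ and as $\omega^{-1}$ on $w$, where $\omega$ generates $\F_4^\times$. The other lines parallel to $(v,w)$ are $(w,u)$ and $(u,v)$, where $u$ runs over the nonisotropic points orthogonal to $v$ and $w$. Indeed, on $\langle v,w,u\rangle$ the three corresponding maps differ by scalars.

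Let $\Delta_n$ be the orthogonality graph on the nonisotropic points in dimension $n$. For $n=3,4,5,6$ it has $12$, $40$, $176$, and $672$ vertices. For $n\geq3$ it is regular, and its eigenvalues apart from the valency are $-(-2)^{n-2}$ and $-(-2)^{n-3}$ \cite[Section~3.1.6]{BvM}.

\begin{lem}\label{l:unit}
If $D=\SU_m(2)$ with $m\geq4$, then $\pi(D)\leq2s+1$. If $m=6$, then $\pi(D)\leq9$.
\end{lem}
\begin{proof}
Let $-\lambda$ be the least eigenvalue of $\Delta_{m-1}$. In the following sums, $(w,u)$ runs over the ordered pairs of orthogonal nonisotropic points in $v^\perp$. We have
$$\ip{(\Pi-I)X}X=-\sum_v\sum_{(w,u)}x_{(v,w)}x_{(v,u)}\leq\lambda\sum_v\sum_{w\perp v}x_{(v,w)}^2=2\lambda\|X\|^2.$$
Here $\lambda=s$ for odd $m$, and $\lambda=s/4$ for even $m$.
\end{proof}

The next proof passes from local to global estimates by averaging, in the manner of Garland~\cite{Ga}. We use the following facts on $\Fi_{22}$ \cite{Fi,As}. The points commuting with a given point, and distinct from it, form the space $\SU_6(2)$. The points commuting with a line form the space $\Om6-$, which has 126 points and valency 80. Also, $\Pom_8^+(2):\Sym(3)$ is a subspace.

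\begin{lem}\label{l:fi}
If $D=\Fi_{22}$, then $\pi(D)\leq57$.
\end{lem}
\begin{proof}
The diagram is strongly regular with eigenvalues $2816$, $8$, $-64$, so collinear points have $2248$ common neighbours. Hence $\mu=567$ and $6\nu=1680$. Fix a line $\ell$, and let $C$ be the set of 126 points commuting with it. For each of the 1680 points $r$ collinear with all of $\ell$, let $n(r)$ be the number of points of $C$ commuting with $r$.

A point $d\in C$ commutes with $6\cdot40$ points $r$, because in $\SU_6(2)$ the subspace $\ell^\perp$ has 40 nonisotropic points. Eight of these nonisotropic points are orthogonal to a given isotropic point of $\ell^\perp$. So two distinct commuting points of $C$ both commute with $6\cdot8$ points $r$. Two collinear points of $C$ both commute with $6\cdot4$ points $r$, since $\nu=4$ in $\Om6-$. Therefore
$$\sum_rn(r)=126\cdot240=1680\cdot18,\qquad\sum_rn(r)(n(r)-1)=126(45\cdot48+80\cdot24)=1680\cdot18\cdot17.$$
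It follows that $n(r)=18$ for all $r$. Thus every affine plane commutes with exactly 18 points.

For each $d\in D$, restrict $X\in\cL$ to the space $\SU_6(2)$ attached to $d$ and apply Lemma~\ref{l:unit}. Summing over $d$ gives $18\ip{(\Pi-I)X}X\leq8\cdot126\,\|X\|^2$.
\end{proof}

It remains to treat covers of type 0. The argument below does not require the group extension to split.

\begin{lem}\label{l:type0}
Let $D\to\bar D$ be a cover of type $0$ and degree $p$, where $\bar D$ is $3^{\bullet1}:\Sym(m)$ $(m\geq4)$, $\Om6-$, $\SU_m(2)$ $(4\leq m\leq7)$, or an affine plane. Then $\ip{(\Pi-I)X}X\leq p\,s(\bar D)\|X\|^2$ for all $X\in\cL_0$.
\end{lem}
\begin{proof}
Put $Q=(\Pi-I)/p$. We must show that $Q\leq s(\bar D)$ on $\cL_0$.

{\it Case 1: $\bar D=3^{\bullet1}:\Sym(m)$.} Here $s(\bar D)=4$. The space $\bar D$ is itself a cover of $\Sym(m)$. Each of its horizontal lines has two other parallels, so $Q\leq2$ on the lines of $D$ above them. We claim that $Q\leq1$ on the lines above the vertical lines $\{i,j\}$ of $\bar D$.

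By Theorem~\ref{t:CH}, $D$ is of type {\bf PR2(d)}, so we may use the wreath product description. Fix a nontrivial coset $C$ of $F$ in $K$. It is a conjugacy class of elements of order 3 whose centralizers have order 3. With a suitable orientation, a line above $\{i,j\}$ has the form
$$\ell=\big(t.(i,j),\ ct.(i,j),\ c^2t.(i,j)\big),\qquad t\in K,\ c\in C.$$
We say that $\ell$ is directed from $i$ to $j$,  with label $c$ at $i$ and label $t^{-1}ct$ at $j$. The reverse line is directed from $j$ to $i$ and has the same labels. The labels identify the $p^2$ lines above $\{i,j\}$ with $C\times C$.

The map $g_\ell$ is conjugation by $(c^{-1})_i(t^{-1}ct)_j$, so it sends $r.(i,k)$ to $c^{-1}r.(i,k)$ for $k\ne i,j$. Hence the parallels of $\ell$ above $\{i,k\}$ are the lines directed from $k$ to $i$ with label $c$ at $i$.

Define $y_{ij}\in\R^C$ by $y_{ij}(c)=p^{-1/2}\sum x_\ell$, where the sum is over the lines directed from $i$ to $j$ with label $c$ at $i$. Up to sign and scaling, $y_{ij}$ and $y_{ji}$ are the row and column sums of an array whose total sum is zero. Therefore
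\begin{equation}\label{e:y}
\|y_{ij}\|^2+\|y_{ji}\|^2\leq\sum_{\ell\text{ above }\{i,j\}}x_\ell^2.
\end{equation}
For $X$ supported above the vertical lines, we obtain
$$\ip{QX}X=-\sum_i\sum_{j\neq k}\ip{y_{ij}}{y_{ik}}=\sum_i\Big(\sum_j\|y_{ij}\|^2-\Big\|\sum_jy_{ij}\Big\|^2\Big)\leq\|X\|^2,$$
as claimed.

{\it Case 2: $\bar D=\Om6-$ or $\SU_m(2)$ with $m\leq6$.} In $\Om6-$, every line and all its parallels are vertical in a unique subspace $3^{\bullet1}:\Sym(6)$ determined by a singular point. So $Q\leq1$ by Case~1.

In $\SU_m(2)$, call a set of $m$ mutually orthogonal nonisotropic points a {\it frame}. The lines spanned by pairs from a frame are the vertical lines of a subspace $3^{\bullet1}:\Sym(m)$. For $m=4,5,6$, a line belongs in this way to $1$, $4$, and $40$ frames, and a pair of distinct parallel lines to $1$, $1$, and $4$ frames. Summing the claim of Case~1 over all frames gives $Q\leq1$, $4$, and $10$. The values of $s(\bar D)$ are $4$, $4$, and $16$.

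{\it Case 3: $\bar D=\SU_7(2)$.} Here $s(\bar D)=16$. In each frame, choose $C$ so that the lines directed from $v$ to $w$ lie above $(v,w)$. Call two lines above $(v,w)$ equivalent if they have a common parallel above $(u,v)$, where $u$ is a nonisotropic point orthogonal to $v$ and $w$. In a frame containing $v,w,u$, this means that their labels at $v$ agree. So the relation does not change when $u$ is replaced by an orthogonal point. Since $\Delta_5$ is connected, it does not depend on $u$.

Thus $y_{vw}$ is well defined as a function on the equivalence classes, and~\eqref{e:y} holds. For $w\perp u$, parallelism identifies the classes above $(v,w)$ with those above $(v,u)$. These identifications are compatible on any three mutually orthogonal points of $v^\perp$, because such points lie in a frame with $v$.

Fix $v$. Using the identifications, define a symmetric operator $S_v$ on families $y=(y_w)_{w\perp v}$ by $(S_vy)_w=\sum_{u\perp v,w}y_u$. Then $\ip{QX}X=-\sum_v\ip{S_vy_v}{y_v}$, where $y_v=(y_{vw})_w$. By~\eqref{e:y}, it suffices to show that $S_v\geq-16$.

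For this we use the descent argument of Oppenheim~\cite{Op}. The graph $\Delta_5$ has 176 vertices and eigenvalues $40$, $8$, $-4$. So its adjacency matrix is at least $-4I+\frac14J$, where $J$ is the all-one matrix. Apply this to the vectors $y_u$ with $u\perp v,w$, and sum over $w$. Each $u$ is counted 176 times and each orthogonal pair 40 times, so
$$40\ip{S_vy}y\geq-4\cdot176\,\|y\|^2+\tfrac14\|S_vy\|^2.$$
Hence every eigenvalue $\lambda$ of $S_v$ satisfies $(\lambda-176)(\lambda+16)\leq0$.

{\it Case 4: $\bar D$ is an affine plane.} Here $s(\bar D)=1$. Fix three parallel oriented lines $\bar\ell_0,\bar\ell_1,\bar\ell_2$. We claim that for any $\ell_1$ above $\bar\ell_1$ and $\ell_2$ above $\bar\ell_2$, exactly one line above $\bar\ell_0$ is parallel to both. The average number of such lines is 1. So it suffices to show that $z=g_{\ell_2}^{-1}g_{\ell_1}$ fixes at most one point of a fibre $Y$ above a point of $\bar\ell_0$.

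Let $P$ be an affine plane of $D$ that maps onto $\bar D$, and let $H=\langle\tau_d\mid d\in P\rangle$. Let $z_0$ be the element $z$ formed from the two lines of $P$ above $\bar\ell_1$ and $\bar\ell_2$. Then $H$ is a quotient of $3^{1+2}:2$, and $z_0$ generates the image of the centre. Let $N$ be the normal 2-subgroup generated by the products $\tau_a\tau_{a'}$ with $a,a'$ in a common fibre. Then $z\in Nz_0$. By Sylow's theorem, some power of $z$ is conjugate to $z_0$ in $N\langle z_0\rangle$, and this group stabilizes $Y$. So we may assume that $z=z_0$.

The element $z_0$ fixes the point $a$ of $P\cap Y$. Suppose that it fixes another point $a'\in Y$. Put $n=\tau_a\tau_{a'}\neq1$, and let $N_1$ be the 2-group generated by the $H$-conjugates of $n$. The Frattini quotient of $N_1$ is a nonzero $\F_2H$-module generated by the image $\bar n$ of $n$. Since $z_0$ acts trivially on it, $O_3(H)$ acts through a group $U\cong3^2$.

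Each of the four lines $\ell$ of $P$ through $a$ generates a dual affine plane with $a'$. In the corresponding group $\Sym(4)$, the element $n$ is a double transposition and $g_\ell$ is a 3-cycle. So $(1+g_\ell+g_\ell^2)\bar n=0$. These four elements $g_\ell$ generate the four subgroups of order 3 in $U$. Adding the four relations gives $3\bar n+\sum_{g\in U}g\bar n=0$. The last sum is zero, since $\sum_{g\in U}g$ is a multiple of $1+g_\ell+g_\ell^2$. Hence $\bar n=0$, a contradiction. The claim follows.

Let $Q_{ij}$ be the block of $Q$ between the lines above $\bar\ell_i$ and those above $\bar\ell_j$, restricted to vectors with sum zero. It comes from a doubly stochastic matrix, so its norm is at most 1. By the claim, $Q_{ji}Q_{ik}=0$ for $\{i,j,k\}=\{0,1,2\}$. Thus the projections $P_{ij}$ and $P_{ik}$ onto the images of $Q_{ij}$ and $Q_{ik}$ are mutually orthogonal. If $x_i$ is the part of $X$ above $\bar\ell_i$, then
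$$2\sum_{i<j}\ip{x_i}{Q_{ij}x_j}\leq\sum_{i<j}\big(\|P_{ij}x_i\|^2+\|P_{ji}x_j\|^2\big)\leq\sum_i\|x_i\|^2.$$
Summing over the four parallel classes gives $Q\leq1$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:all}}]
$(i)$ Here $\Pi=I$. By Proposition~\ref{p:good} and Theorem~\ref{t:CH}, the inequality holds when $q=s$ or $q\geq2s$. By Lemma~\ref{l:triad}, it remains to find a triad of type $(s,0)$. Taking preimages, we may assume that $h=0$.

For $\Sym(m)$, take a dual affine plane. For $\Ort^\epsilon_{2m}(2)$ and $\Sp_{2m}(2)$, the points are the nonsingular and the nonzero vectors, respectively. Take a line $\{a_0,a_1,a_2\}$ and a maximal totally singular (respectively, isotropic) subspace $U$ of its orthogonal complement, and put $Y_i=a_i+U$. The dimension of $U$ is $m-2$ for $\Ort^+_{2m}(2)$ and $m-1$ in the other cases. So $|U|=s$, as required.

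$(ii)$ Here $s=1$, and each line has $|D|/3$ parallels. By Proposition~\ref{p:good}, the inequality holds when $q=1$ or $q\geq1+|D|/3$.

For the converse, assume that $Z(G)=1$ and fix $a\in D$. The group $O_3(G)$ is generated by the elements $ad$ with $d\in D$, so $a$ inverts its Frattini quotient. Hence $G$ maps onto $\Sym(3)$. The preimages in $D$ of the three transpositions form a triad of type $(|D|/3,\,|D|/3-1)$, and Lemma~\ref{l:triad} applies when $1<q<1+|D|/3$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t:main}}]
We may assume that $|D|>1$. We have $q\in\{8,64\}$ and $s\leq q$. If $D$ is of symplectic type and $|D|>3$, then $s$ is a power of 2, so the inequality holds by Theorem~\ref{t:all}. If $D$ is of Moufang type and $|D|=3^h$, then it holds exactly when $3^{h-1}\leq q-1$. This means $h\leq2$ for $q=8$ and $h\leq4$ for $q=64$. From now on $D$ is of neither type.

We first list some triads. By taking preimages, $3^{\bullet j}:\Sym(m)$ contains a triad of type $(2\cdot3^j,3^j-1)$. So does $3^{\bullet h}\,\Om m-$ with $j=h+\lfloor(m-3)/2\rfloor$, as one sees by passing repeatedly to the subspaces $D_v$. The space $4^{\bullet1}\SU_3(2)'$ is a triad of type $(12,8)$. It occurs in $\SU_5(2)$ as the set of points commuting with a given point and distinct from it. Hence the groups in {\bf PR11} and {\bf PR12} with $h=1$ contain a triad of type $(108,80)$.

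Let $q=8$. By Table~\ref{tab}, the groups that remain are $3^{\bullet1}:\Sym(m)$, $\SU_4(2)=\Om5-$, $\Om6-$, $\SU_5(2)$, and $4^{\bullet1}\SU_3(2)'$. Each has $s=4$ and contains a triad of type $(6,2)$ or $(12,8)$. So the form is positive definite, and the inequality fails by Lemma~\ref{l:triad}.

Let $q=64$. The remaining groups in item $(ii)$ have $s=28$ and contain a triad of type $(54,26)$ or $(108,80)$. Again the form is positive definite and the inequality fails. By Table~\ref{tab}, every other group with $s\leq64$ belongs to one of the following six families. We check the inequality for each, using Proposition~\ref{p:good}.

\smallskip
(1) $D$ is of type {\bf PR2(b)}, {\bf PR2(c)}, {\bf PR9}, {\bf PR10}, or $3^{\bullet h}\,\Om5+$, with $h\in\{1,2\}$. Then $D$ is a cover of type 1 and degree at most 9 of a space of symplectic type, and $s\leq28$. By Lemma~\ref{l:type1}, $2s-1+\pi(D)\leq55+9=64$.

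(2) $D$ is $\Om5-$, $\Om6\pm$, $\Om7\pm$, $\Om8\pm$, or $\Om9+$. Then $s\leq28$ and $\pi(D)\leq9$ by Lemma~\ref{l:orth}, and the same estimate applies.

(3) $D$ is a cover of type 1 and degree 3 of $\bar D=\Om5-$, $\Om6\pm$, or $\Om7+$. Then $s(\bar D)\leq10$ and $\pi(\bar D)\leq3$, so $\bar D$ is $22$-good. Also $\pi(D)\leq63$ by Lemma~\ref{l:orth}, and $-1$ is not an eigenvalue of $\bar A$. By Lemma~\ref{l:reduce}, $D$ is $64$-good.

(4) $D=\SU_m(2)$ with $4\leq m\leq9$. By Lemma~\ref{l:unit} and Theorem~\ref{t:CH}, $D$ is $q'$-good for $q'=s$ and for all $q'\geq4s$. Since $s$ is a power of 4, this includes $q'=64$.

(5) $D$ is of type {\bf PR2(d)} or {\bf PR8} with $h\in\{1,2\}$, or of type {\bf PR6} with $h\geq1$ and $m+2h\leq9$. Then $D$ is a cover of type 0 and degree $p=4^h$ of a space $\bar D$ from Lemma~\ref{l:type0}, and $0$ is not an eigenvalue of $\bar A$. The number $\bar q=64/p$ either equals $s(\bar D)$ or is at least $4s(\bar D)$.

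In both cases $\bar D$ is $\bar q$-good. For $\SU_m(2)$, this was shown in (4). For the other spaces $\pi(\bar D)\leq3$, by Lemmas~\ref{l:type1} and~\ref{l:orth} or by counting parallels, so Proposition~\ref{p:good} and Theorem~\ref{t:CH} apply. By Lemma~\ref{l:type0}, $\Pi\leq1+p\,s(\bar D)\leq65$ on $\cL_0$. Hence $D$ is $64$-good by Lemma~\ref{l:reduce}.

(6) $D=\Fi_{22}$ or $\Pom_8^+(2):\Sym(3)$. In the first case $q=s$ and $\pi(D)\leq57$ by Lemma~\ref{l:fi}, so $D$ is $64$-good. In the second case $M$ is a subalgebra of the Matsuo algebra of $\Fi_{22}$ and inherits the inequality.
\end{proof}

In Theorems~\ref{t:main} and~\ref{t:all}, every failure of the inequality comes from a triad. We do not know whether this is so for the other groups and values of $\eta$.

\begin{Problem}
Suppose that $\eta>0$ and that the form on $M_\eta(G,D)$ is positive semidefinite and violates the Norton inequality. Must $D$ contain a triad as in Lemma~{\rm\ref{l:triad}}?
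\end{Problem}

\section{Affine spaces and the Majorana axioms}\label{sec:example}

The following example can be checked without the classification of 3-transposition groups. Let $V$ have a basis $e_x$ indexed by $x\in\F_3^5$. For $x\neq y$, put
$$e_x\cdot e_x=e_x,\qquad e_x\cdot e_y=\tfrac1{64}(e_x+e_y-e_{-x-y}),\qquad(e_x,e_x)=1,\qquad(e_x,e_y)=\tfrac1{64}.$$
This is the Matsuo algebra of the group $3^5:2$ for $\eta=\frac1{32}$.

\begin{prop}\label{p:example}
The algebra $V$ is simple, has dimension $243$, and satisfies the axioms {\rm M1} and {\rm M3--M7}, but not {\rm M2}.
\end{prop}
\begin{proof}
The Gram matrix is $\frac1{64}(63I+J)$, so the form is positive definite. Each $e_x$ is a primitive axis of Jordan type $\frac1{32}$, and hence a Majorana axis. In a connected Matsuo algebra every proper ideal lies in the radical of the form~\cite{kms}, so $V$ is simple.

For $i\in\F_3$, put $a_i=\frac49\sum_{x_1=i}e_x$. As in Lemma~\ref{l:triad}, we find that
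$$a_i\cdot a_i=a_i,\qquad a_0\cdot a_1=\tfrac9{16}(a_0+a_1-a_2),\qquad(a_i,a_i)=36,\qquad(a_i,a_j)=\tfrac{81}4\quad(i\neq j).$$
Therefore
$$(a_0\cdot a_0,a_1\cdot a_1)=\tfrac{10368}{512}<\tfrac{10935}{512}=(a_0\cdot a_1,a_0\cdot a_1).$$
\end{proof}

This proves Corollary~\ref{c:indep}.

\begin{proof}[Proof of Corollary~{\rm\ref{c:class}}]
A Majorana axis without the eigenvalue $\eta'$ is a primitive axis of Jordan type $\eta$. Since $\eta\neq\frac12$, an algebra generated by finitely many such axes is a factor of the Matsuo algebra $M$ of a finitely generated 3-transposition group~\cite{hrs,hss}. This group is finite by~\cite{CH}.

A Frobenius form is determined by the condition that the primitive axes have length 1. So the form on a Majorana factor pulls back to the form on $M$. Hence the latter is positive semidefinite, and the factor is $M/M^\perp$. This algebra is the orthogonal direct sum of the algebras attached to the components of the diagram. The Norton inequality holds in it if and only if it holds in the Matsuo algebra of each component. Both directions of the corollary now follow from Theorem~\ref{t:main}.
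\end{proof}

\end{document}
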